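# A short proof that Sieve-SGD is rate-optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Simon showed that their Sieve-SGD estimator attains the minimax rate $n^{-2s/(2s+1)}$ on Sobolev ellipsoids. We give a short, self-contained proof. We run untruncated kernel SGD on the same data, started at the true regression function. The responses cancel when the two updates are subtracted, and expanding one square bounds the distance between the two trajectories. The proof gives explicit constants. It also shows that the lower bound on the design density is unnecessary, as Zhang and Simon suspected.

## 1. Introduction

### 1.1 The theorem

Let $(X_k,Y_k)_{k\ge1}$ be i.i.d. copies of $(X,Y)$. Write
$$f(x)=E[Y\mid X=x],\qquad \varepsilon_k=Y_k-f(X_k),\qquad \|v\|_\rho^2=\int v^2\,d\rho_X,$$
where $\rho_X$ is the law of $X$. Let $(\psi_j)_{j\ge1}$ be orthonormal in $L^2(\nu)$ for a reference measure $\nu$, with $|\psi_j|\le M$. Fix $s>1/2$ and assume:

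* **(H1)** $\rho_X$ has a density with respect to $\nu$ that is at most $u$.
* **(H2)** $f=\sum_j\theta_j\psi_j$ with $\sum_j j^{2s}\theta_j^2\le Q^2$.
* **(H3)** $E[\varepsilon_k^2\mid X_k]\le\sigma^2$.

Put $\beta=1/(2s+1)$ and $\gamma_k=\gamma_0k^{-\beta}$, where $0<\gamma_0\le(2M^2\zeta(2s))^{-1}$ and $\zeta(2s)=\sum_j j^{-2s}$. Sieve-SGD [1, Section 5] uses deterministic integer truncation levels $1\le J_1\le J_2\le\cdots$, where we also allow $\infty$. It starts from $\hat f_0=0$ and sets
$$
\hat f_k=\hat f_{k-1}+\gamma_k\big(Y_k-\hat f_{k-1}(X_k)\big)\sum_{j\le J_k}j^{-2s}\psi_j(X_k)\psi_j,
\qquad
\bar f_n=\frac1{n+1}\sum_{k=0}^n\hat f_k. \tag{1}
$$

The main theorem of [1] is the following.

**Theorem A** (Zhang and Simon [1, Theorem 6.1]). *Assume in addition that $s>1$, that the $\psi_j$ are continuous and form a basis, that the density is bounded below by a positive constant, and that the noise is either bounded or independent of $X$. If $J_k\ge k^\alpha\log^2k\vee1$ for some $\alpha\ge\beta$, then*
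$$E\|\bar f_n-f\|_\rho^2=O\big(n^{-2s/(2s+1)}\big).$$

This is the classical minimax rate for the ellipsoid in (H2). We prove a stronger statement.

**Theorem 1.** *Assume (H1)–(H3) and*
$$
A:=\sum_{k\ge1}\gamma_kJ_k^{-2s}<\infty,\qquad B:=\sum_{k\ge1}\gamma_k^2J_k^{1-2s}<\infty. \tag{2}
$$
*Then $E\|\bar f_n-f\|_\rho^2\le (C_1+C_2)\,(n+1)^{-2s/(2s+1)}$ for every $n\ge0$, where*
$$
C_1=8\sigma^2\,\frac{2s+1}{2s-1}\,(u\gamma_0)^{1/(2s)},\qquad
C_2=\frac{4(1+uA)}{\gamma_0}\Big(Q^2+\frac{2u\sigma^2B}{2s-1}\Big).
$$

**Theorem 1 implies Theorem A.** We have $(2s+1)\beta=1$. So for $k\ge2$, the terms of the two series in (2) are at most
$$\frac{\gamma_0}{k(\log k)^{4s}}\qquad\text{and}\qquad\frac{\gamma_0^2}{k(\log k)^{4s-2}}.$$
Both series converge when $s>3/4$, and in particular when $s>1$.

### 1.2 Previous work

The untruncated case $J_k=\infty$ is kernel SGD, whose optimal rate is due to Dieuleveut and Bach [2]. Truncation adds a difficulty. Each level $J_k$ has its own covariance operator, and these operators generally do not commute.

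The proof in [1, Appendices C and D] works with this whole family of operators. It has four parts:

1. Two-sided eigenvalue bounds for every truncated operator, obtained from entropy numbers and Carl's inequality.
2. A separate analysis of the noiseless recursion.
3. An expansion of the noise into an infinite hierarchy of auxiliary processes, following [2, 3].
4. A trace inequality for products of the operators, followed by several integral estimates.

I know of no simpler proof of Theorem A in the literature. Chen and Klusowski [4] give a simpler analysis, but of a different estimator. Theirs has no averaging and no weights $j^{-2s}$, and its step sizes are of order $1/k$, with a constant that depends on the lower bound for the density. Their optimal rate needs that lower bound. Related truncated algorithms on spheres are studied in [5, 6]. The simplified analyses of least-squares SGD in [7, 8] concern a fixed feature map and a constant step size.

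### 1.3 What is new

The new step is Lemma 2, a pathwise comparison of Sieve-SGD with kernel SGD started at $f$. It handles the initial error and the truncation together, and no truncated covariance operator appears. None of the four parts above is needed. The only outside tools are the spectral theorem and the min–max principle, applied to one compact operator. In particular, we prove the facts about kernel SGD that we use.

Theorem 1 also removes the lower bound on the density. Zhang and Simon suggested, on the evidence of simulations, that this bound is an artifact of their proof [1, Sections 6.1 and 7.1].

Two techniques are borrowed. Telescoping a squared distance to a comparator is standard in online learning [9, 10], and [1] uses it for the noiseless recursion. The covariance bound (7) below is a version of the "crude bound" of Jain et al. [7].

Section 2 is the entire proof. Section 3 contains two supplements that the proof does not use. We do not treat the separate results of [1] on mismatched weights and on memory lower bounds.

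## 2. Proof of Theorem 1

### 2.1 Coordinates

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $\ell^2$, and let $(e_j)$ be its standard basis. Put $K_x=(j^{-s}\psi_j(x))_{j\ge1}$. A vector $v\in\ell^2$ represents the function
$$v(x)=\langle v,K_x\rangle=\sum_j v_j\,j^{-s}\psi_j(x).$$
Thus $f$ is the vector with coordinates $f_j=j^s\theta_j$, and $\|f\|\le Q$. The choice of $\gamma_0$, together with (H1) and orthonormality, gives
$$
\gamma_0\|K_x\|^2\le\tfrac12,\qquad \|v\|_\rho^2\le u\sum_j j^{-2s}v_j^2. \tag{3}
$$

Let $P_k$ be the projection onto the first $J_k$ coordinates, with $J_0=0$, and let $P_k^\perp=I-P_k$. We compare (1) with kernel SGD started at the truth:
$$
\begin{aligned}
\hat f_k&=\hat f_{k-1}+\gamma_k\big(Y_k-\hat f_{k-1}(X_k)\big)P_kK_{X_k},&\qquad \hat f_0&=0,\\
g_k&=g_{k-1}+\gamma_k\big(Y_k-g_{k-1}(X_k)\big)K_{X_k},& g_0&=f.
\end{aligned}\tag{4}
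$$
All iterates are square integrable, by induction. Write $N=n+1$ and $\bar g_n=N^{-1}\sum_{k=0}^ng_k$.

### 2.2 Sieve-SGD follows kernel SGD

Put
$$a_k=(\hat f_{k-1}-g_{k-1})(X_k),\qquad b_k=(P_k^\perp g_{k-1})(X_k).$$

**Lemma 2.** *For every data sequence,*
$$
\frac12\sum_{k=1}^N\gamma_ka_k^2\le\sum_{k=1}^N\Big(\|(P_k-P_{k-1})g_{k-1}\|^2+\gamma_kb_k^2\Big). \tag{5}
$$

*Proof.* Let $D_k=\|\hat f_k-P_kg_k\|^2$, so that $D_0=0$, and let $h_k=\hat f_{k-1}-P_kg_{k-1}$. Since $\hat f_{k-1}$ lies in the range of $P_{k-1}$, Pythagoras' theorem gives
$$\|h_k\|^2=D_{k-1}+\|(P_k-P_{k-1})g_{k-1}\|^2.$$
Apply $P_k$ to the second line of (4) and subtract it from the first. The response $Y_k$ cancels:
$$\hat f_k-P_kg_k=h_k-\gamma_ka_kP_kK_{X_k}.$$
Moreover, $\langle h_k,P_kK_{X_k}\rangle=h_k(X_k)=a_k+b_k$. Expanding the square and using (3),
$$
\begin{aligned}
D_k&\le\|h_k\|^2-2\gamma_ka_k(a_k+b_k)+\tfrac12\gamma_ka_k^2\\
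&=\|h_k\|^2-\tfrac12\gamma_ka_k^2+\gamma_kb_k^2-\gamma_kh_k(X_k)^2 .
\end{aligned}\tag{6}
$$
Drop the last term and sum over $k$. ∎

The right side of (5) involves a coordinate of $g$ only up to the time when Sieve-SGD first uses that coordinate. The next lemma shows that little noise has entered it by then.

### 2.3 Kernel SGD started at the truth

**Lemma 3.** *We have $Eg_k=f$. Writing $g_{k,j}$ for the $j$-th coordinate of $g_k$,*
$$
\text{(a)}\quad Eg_{k,j}^2\le f_j^2+2u\sigma^2j^{-2s}\sum_{i=1}^k\gamma_i^2,
\qquad\qquad
\text{(b)}\quad E\|\bar g_n-f\|_\rho^2\le\tfrac12C_1N^{\beta-1}.
$$

*Proof.* The error $\delta_k=g_k-f$ satisfies $\delta_0=0$ and
$$\delta_k=\delta_{k-1}+\gamma_k\big(\varepsilon_k-\delta_{k-1}(X_k)\big)K_{X_k}.$$

*Step 1: a crude bound.* We show by induction that
$$
E\langle\delta_k,v\rangle^2\le\gamma_0\sigma^2\|v\|^2\qquad\text{for all }v\in\ell^2. \tag{7}
$$
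Put $v'=v-\gamma_kv(X_k)K_{X_k}$. This vector is independent of $\delta_{k-1}$, and $\|v'\|^2\le\|v\|^2-\gamma_kv(X_k)^2$ by (3). We have
$$\langle\delta_k,v\rangle=\langle\delta_{k-1},v'\rangle+\gamma_k\varepsilon_kv(X_k).$$
The two terms are uncorrelated, because $\varepsilon_k$ has mean zero given $X_k$ and the past. Hence
$$
E\langle\delta_k,v\rangle^2\le\gamma_0\sigma^2\big(\|v\|^2-\gamma_k\|v\|_\rho^2\big)+\gamma_k^2\sigma^2\|v\|_\rho^2\le\gamma_0\sigma^2\|v\|^2.
$$
This proves (7). Taking $v=K_x$ gives $E\delta_k(x)^2\le\sigma^2$ for every $x$.

*Step 2: solving the recursion.* Let $Tv=E[v(X)K_X]$, so that $\langle v,Tv\rangle=\|v\|_\rho^2$. By (3), $0\le T\le\gamma_0^{-1}I$ and $T\le u\,\mathrm{diag}(j^{-2s})$. So $T$ is compact. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues, with orthonormal eigenvectors $\phi_j$. The spectral theorem and the min–max principle give
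$$\|v\|_\rho^2=\sum_j\lambda_j\langle v,\phi_j\rangle^2,\qquad \lambda_j\le uj^{-2s}.$$

The vectors $\xi_k=(\varepsilon_k-\delta_{k-1}(X_k))K_{X_k}+T\delta_{k-1}$ are martingale differences, and $\delta_k=(I-\gamma_kT)\delta_{k-1}+\gamma_k\xi_k$. Therefore
$$
\delta_k=\sum_{i=1}^k\gamma_i\,\pi_{ik}(T)\,\xi_i,\qquad \pi_{ik}(\lambda)=\prod_{l=i+1}^k(1-\gamma_l\lambda), \tag{8}
$$
where $0\le\pi_{ik}\le1$ on the spectrum of $T$. In particular, $E\delta_k=0$.

Conditional centering does not increase a second moment. So (H3) and Step 1 give
$$E\langle\xi_k,v\rangle^2\le E\big[(\varepsilon_k-\delta_{k-1}(X_k))^2\,v(X_k)^2\big]\le2\sigma^2\|v\|_\rho^2.$$
Martingale differences are orthogonal. Hence, for any finite family of real polynomials $p_i$,
$$
E\Big\langle\sum_i\gamma_i\,p_i(T)\xi_i,\;v\Big\rangle^2\le2\sigma^2\sum_i\gamma_i^2\,\|p_i(T)v\|_\rho^2. \tag{9}
$$

*Step 3: the two estimates.* For (a), take $p_i=\pi_{ik}$ and $v=e_j$ in (9), and use
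$$\|\pi_{ik}(T)e_j\|_\rho^2\le\|e_j\|_\rho^2\le uj^{-2s}.$$

For (b), take $p_i=\sum_{k=i}^n\pi_{ik}$, so that $N(\bar g_n-f)=\sum_{i=1}^n\gamma_ip_i(T)\xi_i$. Apply (9) with $v=\phi_j$, multiply by $\lambda_j$, and sum over $j$:
$$
N^2E\|\bar g_n-f\|_\rho^2\le2\sigma^2\sum_{i=1}^n\gamma_i^2\sum_j\big(\lambda_jp_i(\lambda_j)\big)^2 .
$$
On the spectrum of $T$ we have $0\le p_i\le N$. Since the step sizes decrease, we also have
$$
\gamma_N\lambda p_i(\lambda)\le\sum_{k=i}^n\gamma_{k+1}\lambda\,\pi_{ik}(\lambda)=\sum_{k=i}^n\big(\pi_{ik}(\lambda)-\pi_{i,k+1}(\lambda)\big)\le1 .
$$
Thus $\gamma_N\lambda_jp_i(\lambda_j)\le\min\{1,(m/j)^{2s}\}$, where
$$m=(uN\gamma_N)^{1/(2s)}=(u\gamma_0)^{1/(2s)}N^\beta.$$
Comparison with integrals gives $\sum_j\min\{1,(m/j)^{4s}\}\le2m$ and $\sum_{i=1}^N\gamma_i^2\le\frac{2s+1}{2s-1}N\gamma_N^2$. Therefore
$$
E\|\bar g_n-f\|_\rho^2\le4\sigma^2\,\frac{2s+1}{2s-1}\,\frac mN=\tfrac12C_1N^{\beta-1}.\qquad∎
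$$

### 2.4 Conclusion

Put
$$V_j=f_j^2+2u\sigma^2j^{-2s}\sum_{i\ge1:\,J_i<j}\gamma_i^2.$$
By Lemma 3(a), $Eg_{k-1,j}^2\le V_j$ whenever $j>J_{k-1}$. Exchanging the order of summation,
$$
V:=\sum_jV_j\le Q^2+2u\sigma^2\sum_{i\ge1}\gamma_i^2\sum_{j>J_i}j^{-2s}\le Q^2+\frac{2u\sigma^2B}{2s-1}.
$$
Each coordinate is activated at most once, so $\sum_kE\|(P_k-P_{k-1})g_{k-1}\|^2\le V$. Since $X_k$ is independent of the past, (3) gives
$$Eb_k^2=E\|P_k^\perp g_{k-1}\|_\rho^2\le uJ_k^{-2s}V.$$
Taking expectations in (5), we obtain
$$
\sum_{k=1}^N\gamma_kEa_k^2\le2(1+uA)V. \tag{10}
$$
Likewise, $Ea_k^2=E\|\hat f_{k-1}-g_{k-1}\|_\rho^2$. By Lemma 3(b) and convexity,
$$
E\|\bar f_n-f\|_\rho^2\le2E\|\bar g_n-f\|_\rho^2+2E\|\bar f_n-\bar g_n\|_\rho^2\le C_1N^{\beta-1}+\frac2N\sum_{k=1}^NEa_k^2. \tag{11}
$$
By (10) and $\gamma_k\ge\gamma_N$, the last term is at most $4(1+uA)V/(N\gamma_N)\le C_2N^{\beta-1}$. Since $\beta-1=-2s/(2s+1)$, this proves Theorem 1, and with it Theorem A. ∎

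## 3. Two supplements

### 3.1 Removing the logarithm from the truncation level

If the density is bounded below, the term dropped from (6) lets us remove the factor $\log^2k$. In particular, $J_k=\lfloor k^{1/(2s+1)}\rfloor$ basis functions suffice.

**Proposition 4.** *Assume (H1)–(H3), and that the density is at least $u_0>0$, $\nu$-almost everywhere. If $(J_k)$ is nondecreasing and $c_1k^\beta\le J_k\le c_2k^\beta$ with $c_1,c_2>0$, then $E\|\bar f_n-f\|_\rho^2=O(n^{-2s/(2s+1)})$.*

*Proof.* Let $r_k$ be the expectation of the $k$-th summand on the right of (5), and put $\kappa=\min\{\beta,\,u_0\gamma_0c_2^{-2s}\}$. Since $h_k$ lies in the range of $P_k$,
$$\gamma_kEh_k(X_k)^2\ge u_0\gamma_kJ_k^{-2s}E\|h_k\|^2\ge\frac\kappa k\,E\|h_k\|^2.$$
So (6) gives
$$ED_k+\tfrac12\gamma_kEa_k^2\le(1-\kappa/k)\,ED_{k-1}+r_k.$$
Multiply by $(k+1)^\kappa$, use $(k+1)^\kappa(1-\kappa/k)\le k^\kappa$, and sum. Since $k^\kappa\gamma_k$ is nonincreasing,
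$$
\tfrac12N^\kappa\gamma_N\sum_{k=1}^NEa_k^2\le\sum_{k=1}^N(k+1)^\kappa r_k. \tag{12}
$$

Consider a block $t\le k<2t$. On this block, Lemma 3(a) gives $Eg_{k-1,j}^2\le f_j^2+Cj^{-2s}t^{(2s-1)\beta}$ for a constant $C$. The sum of these bounds over $j>J_{t-1}$ is bounded uniformly in $t$. So is $\sum_{t\le k<2t}\gamma_kJ_k^{-2s}$. As in Section 2.4, it follows that $\sum_{t\le k<2t}r_k=O(1)$.

Summing over $t=1,2,4,\dots$ shows that the right side of (12) is $O(N^\kappa)$. Hence $\sum_{k\le N}Ea_k^2=O(1/\gamma_N)$, and (11) finishes the proof. ∎

### 3.2 Truncation levels that are not monotone

In [1], $(J_k)$ is increasing by the definition of the estimator, although Theorem 6.1 does not repeat this. For completeness, we show that monotonicity can be dropped. Taking $L_k=\lceil k^\beta\log^2k\rceil\vee1$ below covers every deterministic sequence that satisfies the inequality in Theorem A.

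**Proposition 5.** *Assume (H1)–(H3). Let $(J_k)$ be any deterministic sequence with $J_k\ge L_k$, where $(L_k)$ is a nondecreasing sequence of positive integers satisfying (2). Then $E\|\bar f_n-f\|_\rho^2=O(n^{-2s/(2s+1)})$.*

*Proof.* Lemma 3 and (11) do not use monotonicity, so we only need a replacement for (10). Define $A$ and $B$ using $(L_k)$, and put $S=2u\sigma^2B/(2s-1)$. Fix $N$ and let
$$z_k=\sum_{l=k+1}^NP_l^\perp(g_l-g_{l-1}),\qquad 0\le k\le N.$$

We first bound $E\|z_k\|^2$. Fix $j$ and let $\Lambda=\{l:k<l\le N,\ J_l<j\}$. By (8), the $j$-th coordinate of $z_k$ is $\langle\sum_i\gamma_ip_i(T)\xi_i,e_j\rangle$, where
$$p_i=\mathbf 1_{\{i\in\Lambda\}}-\sum_{l\in\Lambda,\ l>i}(\pi_{i,l-1}-\pi_{il}).$$
On the spectrum of $T$, the differences are nonnegative and sum to at most $1$, so $|p_i|\le1$. Also, $p_i=0$ unless $L_i<j$. Applying (9) and summing over $j$ gives $E\|z_k\|^2\le S$.

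Let $E_k$ denote conditional expectation given the first $k$ observations. Put
$$w_k=\hat f_k-g_k-E_kz_k,\qquad \mu_k=E_kz_0-E_{k-1}z_0.$$
Then $w_0=-f$, and the $\mu_k$ are martingale differences with $\sum_kE\|\mu_k\|^2\le S$. By (4),
$$w_k=w_{k-1}-\gamma_ka_kP_kK_{X_k}-\mu_k.$$
We have $(P_kw_{k-1})(X_k)=a_k-y_k(X_k)$, where $y_k=E_{k-1}z_{k-1}+P_k^\perp w_{k-1}$. The vector $y_k$ is independent of $X_k$ and is supported on the coordinates $j>L_k$. So (3) gives
$$Ey_k(X_k)^2\le2uL_k^{-2s}\big(S+E\|w_{k-1}\|^2\big).$$
Expanding the square and using $E\langle w_{k-1},\mu_k\rangle=0$,
$$
\begin{aligned}
E\|w_k\|^2&\le E\|w_{k-1}\|^2-2\gamma_kE\big[a_k(a_k-y_k(X_k))\big]+\gamma_kEa_k^2+2E\|\mu_k\|^2\\
&\le E\|w_{k-1}\|^2-\tfrac12\gamma_kEa_k^2+2\gamma_kEy_k(X_k)^2+2E\|\mu_k\|^2.
\end{aligned}
$$
Thus $W_k=S+E\|w_k\|^2+\frac12\sum_{l=1}^k\gamma_lEa_l^2$ satisfies
$$W_k\le(1+4u\gamma_kL_k^{-2s})W_{k-1}+2E\|\mu_k\|^2.$$
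Iterating gives $\frac12\sum_{k=1}^N\gamma_kEa_k^2\le W_N\le(Q^2+3S)e^{4uA}$. This bound does not depend on $N$, and it replaces (10). ∎
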